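\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\CE}{\mathcal{E}(F)}
\newcommand{\bmu}{\bar\mu}

\title{Selling Hard Information with a Menu of Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary sells hard information to the owner of an asset and judges each selling scheme by its worst equilibrium. One test with a two-part tariff guarantees her only part of the surplus. Richer schemes are known to raise the guarantee to the cumulative entropy of the asset's value. We let her offer a finite menu of tests that share a grading scale, and we find her maximal guarantee for every prior. If she can reward disclosure, she can guarantee the entire surplus, up to an arbitrarily small loss. If she cannot, her guarantee is given by an explicit formula. It is approached with testing fees alone, always strictly exceeds the cumulative entropy, and still equals the entire surplus for many priors, including the uniform. No finite mechanism that leaves the owner free to withhold evidence does better.
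\end{abstract}

\section{Introduction}

Certifiers often sell several versions of their service, and the market may see a grade without knowing which version produced it. This paper shows that such menus can allow a certifier to take the whole surplus in every equilibrium, even though her information has no social value.

We work in the environment of \citet{AHLS}, henceforth AHLS. An agent owns an asset whose value $\theta\in[0,1]$ has distribution $F$ and mean $\mu$. Neither he nor the market knows $\theta$. He may buy a test from an intermediary and may then disclose the score. The intermediary maximizes her revenue in the equilibrium that is worst for her. The most she could hope for is the full surplus, $\mu$.

The main result of AHLS (Proposition 2 in the arXiv version) describes the best single test and two-part tariff. It shows that their guarantee is at most $(1-\mu)(1-e^{-\mu/(1-\mu)})$, with equality for binary priors. Later work gives the intermediary more instruments. The highest guarantee we know of in that work is the cumulative entropy
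\[
\CE=-\int_0^1F(\theta)\ln F(\theta)\,d\theta ,
\]
which is always less than $\mu$, and which arises under quite different instruments \citep{GL,HLS}. Is it the limit of what can be guaranteed? If not, must the agent keep any rent at all?

We answer both questions for every prior. The intermediary offers a finite menu of tests with a common set of scores, and the market does not see which test is bought. If she can pay a rebate for disclosure, her maximal guarantee is the full surplus. If disclosure fees must be nonnegative, it is $\mu-w$, where the rent $w$ is an explicit function of the quantiles of $F$. We show that $\mu-w>\CE$ for every $F$, and we characterize when $w=0$. This happens, for instance, whenever $F$ has a nonincreasing density. For the uniform prior, menus double the guarantee from $1/4$ to $1/2$ without using any disclosure fee.

Our menus are ladders of grade inflation. Each rung issues slightly higher grades than the one below, so a grade that is good news from a low rung is bad news from a higher one. Two forces follow. First, the lowest rung in use gets no cover for its worst grade, which pushes the agent up the ladder. Second, a cheap rung is a bargain unless its grades sell at low prices, and those prices can be low only if higher rungs are far more popular. A free bottom rung ensures that the agent buys something, and the two forces then move nearly all purchases to expensive rungs.

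The rent $w$ comes from the market's ability to silence a grade. If the market would read a grade pessimistically enough, the agent withholds it, and the pessimism is never refuted. A rebate prevents this. Without one, the intermediary must use grades that are good news under every test, and these remain valuable to the agent when non-disclosure is punished harshly.

Section~\ref{s:example} illustrates the two forces. Sections~\ref{s:model}--\ref{s:main} contain the model and the main result. Section~\ref{s:ext} shows that the formula $\mu-w$ applies to general mechanisms, and that going beyond $\CE$ requires scores whose meaning depends on the agent's choices. Proofs are in the Appendix.

The model and the robust objective are due to AHLS, as is the use of option value to induce testing. They close their 2020 version by asking about richer pricing. The closest later papers are \citet{GL} and \citet{HLS}. Gan and Li let a platform sell disclosure probabilities to an informed seller at signal-dependent prices. Their platform breaks each equilibrium with too little disclosure by tempting the seller to disclose slightly more, and we borrow this idea when we raise the pass rate along the ladder. Haghpanah, Lin, and Siegel let the intermediary split her information into several pieces. They obtain the cumulative entropy as the maximal guarantee, and point out that it is also the guarantee in Gan and Li and is at least that of AHLS. The quantity itself was introduced by \citet{DL}.

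Our argument about the lowest rung is a relative of the unraveling argument of \citet{Grossman} and \citet{Milgrom}. Removing unwanted equilibria in many small steps is familiar from \citet{AM}, \citet{Segal}, \citet{Winter}, and \citet{HLR}. \citet{Lizzeri} obtains full extraction from a privately informed seller whose decision to be tested is observed, and \citet{DKS} study a seller who chooses among tests. In our setting the seller is uninformed, his purchase is unobserved, and extraction must occur in all equilibria.

\section{An Example}\label{s:example}

Let $\theta$ be $0$ or $1$ with equal probability, as in the leading example of AHLS. A single test with a two-part tariff guarantees $\frac12(1-1/e)\approx0.316$, and the cumulative entropy is $\frac12\ln2\approx0.347$. Our main result implies that menus guarantee any amount below $1/2$. A simplified menu shows the forces at work.

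There are tests $1,\dots,n$ and grades $1,\dots,n+1$. Test $k$ gives grade $k$ if $\theta=0$. If $\theta=1$, it gives grade $k+i$ with probability $2^{-i}$ for $i\ge1$, with all grades above $n+1$ recorded as $n+1$. Disclosure is free, and the testing fees satisfy $0<t_k<t_{k+1}<2t_k$.

Fix an equilibrium. Let $p$ be the price after non-disclosure and $V_k$ the expected sale price after buying test $k$. Suppose that the lowest test bought with positive probability is $j<n$. On the path of play only a worthless asset receives grade $j$, so its holder obtains $p$. Conditional on a higher grade, test $j$ has the same grade distribution as test $j+1$. Hence $V_j=\frac12p+\frac12V_{j+1}$, and
\[
V_{j+1}-V_j=V_j-p\ \ge\ t_j\ >\ t_{j+1}-t_j .
\]
The agent would rather buy test $j+1$. So only the most expensive test can be bought, however cheap the first one is.

For the second force, let $\sigma_k$ be the probability of buying test $k$, and let $A_k=\sum_{j<k}\sigma_j2^{j-k}$. If $A_k>0$ and grade $k\le n$ is always disclosed, Bayes' rule prices it at
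\[
\frac{A_k}{A_k+\sigma_k}=\frac{A_k}{2A_{k+1}} .
\]
Thus a long run of grades can be priced well below $1/2$ only if $A_k$ grows geometrically along the run. The tests below the run must then be bought very rarely.

This menu does not yet suffice. If $t_n>1/4$, there is an equilibrium in which nothing is bought and the market attributes each grade $k\le n$ to a worthless asset. Our general construction removes it by starting with a free test whose grades are good news under every test on the menu. The second force then keeps the agent from staying with that test.

\section{Model}\label{s:model}

\subsection{The Setting}

A risk-neutral agent sells an asset to a competitive market, which pays the expected value of $\theta$ given what it observes. The distribution $F$ is nondegenerate with bounded support. We choose units so that the lowest and highest points of the support are $0$ and $1$.

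The intermediary publicly posts a \emph{menu}, which consists of a finite set of scores and finitely many \emph{items}. Each item specifies a test, which stochastically maps $\theta$ to a score, a testing fee, and a disclosure fee for each score. As in AHLS, fees may be negative. The timing is as follows.
\begin{enumerate}[noitemsep]
\item Without knowing $\theta$, the agent buys one item or none.
\item If he buys one, he sees the score and chooses whether to disclose it.
\item The market sees a \emph{message}: the disclosed score, or else the null message $N$. It does not see the item. The asset is sold.
\end{enumerate}

An \emph{equilibrium} is a strategy for the agent and a price $P(m)$ for each message $m$ such that:
\begin{enumerate}[noitemsep,label=(\roman*)]
\item the strategy is sequentially rational given $P$;
\item $P(m)=E[\theta\mid m]$ for every message sent with positive probability;
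\item every $P(m)$ lies between the lowest and the highest expectation of $\theta$ that the agent can hold when he sends $m$.
\end{enumerate}
Condition (iii) says that the agent cannot signal what he does not know. With one item it prices each score at its posterior mean, as in AHLS. We call the lower limit in (iii) the \emph{floor} of $m$.

\subsection{Maximal Revenue Guarantees}

The \emph{guarantee} of a menu is the infimum of the intermediary's expected revenue over its equilibria. Equilibria exist because the menu is finite (see the Appendix). Let $R^*$ be the supremum of the guarantee over all menus, and $R^+$ the supremum over menus with nonnegative disclosure fees.

In any equilibrium the expected sale price is $\mu$. If the agent's payoff is $U$, revenue is therefore $\mu-U$. He can secure $U\ge0$ by buying nothing, so $R^+\le R^*\le\mu$.

\section{Preliminary Steps}\label{s:prelim}

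We first pass to a reduced form and derive a rent that the agent keeps when he is free to withhold. We then define ladders and state the two forces of Section~\ref{s:example} in general.

\subsection{From Menus to Plans}

A pure strategy of the agent matters only through the expected payment and the joint distribution of value and message that it generates. Call this pair a \emph{plan}. A \emph{mechanism} is a finite set of plans, with finitely many messages, that includes the plan of paying nothing and sending $N$. An equilibrium of a mechanism is a mixture of optimal plans together with prices satisfying (ii) and (iii). The limits in (iii) are now the extremes of $E[\theta\mid m]$ over the plans that send $m$. For a menu this definition gives the same outcomes as before, since an optimal plan can be completed optimally at histories that it does not reach.

A mechanism allows \emph{free withholding} if, for every plan and every set of messages, there is a plan that replaces those messages by $N$, is otherwise the same, and costs no more. Menus with nonnegative disclosure fees have this property.

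\subsection{The Rent from Free Withholding}

Let $\ell(q)$ be the mean of the bottom $q$ of the distribution and $h(x)$ the mean of the top $x$:
\[
\ell(q)=\frac1q\int_0^qF^{-1}(y)\,dy,\qquad H(x)=\int_{1-x}^1F^{-1}(y)\,dy,\qquad h(x)=\frac{H(x)}x .
\]
The function $H$ is concave and nondecreasing, and $E[\theta\mathbf 1_D]\le H(x)$ for every event $D$ of probability $x$. The function $\ell$ rises continuously from $0$ to $\mu$, strictly so where it is positive. For $c\in(0,\mu]$ we can therefore define $\lambda(c)\in[0,1)$ by
\[
\ell(1-\lambda(c))=c .
\]
This is the least probability of disclosure that can bring the mean of undisclosed assets down to $c$. It is continuous and strictly decreasing, with $\lambda(\mu)=0$. We will use the identity
\begin{equation}\label{e:id}
H(x)-xc-(\mu-c)=(1-x)\bigl(c-\ell(1-x)\bigr).
\end{equation}
Its two sides are negative for $x<\lambda(c)$, zero at $x=\lambda(c)$, and positive for $\lambda(c)<x<1$.

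For $0\le c'<c\le\mu$, let $\Delta(c,c')=\lambda(c)(c-c')-(\mu-c)$. Define
\begin{equation}\label{e:w}
w=\sup\Bigl\{\sum_{i=1}^{J}\Delta(c_i,c_{i+1})\ :\ J\ge0,\ \ \mu\ge c_1>\dots>c_{J+1}=0\Bigr\}.
\end{equation}
We call such a decreasing sequence a \emph{chain}. The empty sum is zero, so $w\ge0$.

\begin{lemma}\label{l:rent}
The guarantee of any mechanism that allows free withholding is at most $\mu-w$.
\end{lemma}

To see where \eqref{e:w} comes from, suppose that the intermediary wants to keep the non-disclosure price from settling at $c$. The market can silence every score whose floor is at most $c$. So she must induce disclosure with probability at least $\lambda(c)$ using scores with higher floors, and a service that does just this is worth $\mu-c$ to the agent. When the non-disclosure price is $c'<c$, the same service is worth at least $\lambda(c)(c-c')$. The difference $\Delta(c,c')$ is a rent, and rents accumulate along a chain.

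\subsection{Ladders}

A \emph{ladder} is a menu with items $1,\dots,n$, whose scores are ``fail'' and the \emph{grades} $1,\dots,n+1$. Its parameters are $\delta\in(0,1)$, a rebate $r\ge0$, and numbers $(x_k,f_k,g_k,t_k)$ for each item, with $0<x_k<1$, $f_k<g_k$, and $g_1\ge\dots\ge g_n$. Item $k$ works as follows.
\begin{itemize}[noitemsep]
\item The asset passes with probability $x_k$, and otherwise receives the score ``fail.''
\item Given a pass, the grade is $k+i$ with probability $\delta(1-\delta)^i$ for $i\ge0$, with all grades above $n+1$ recorded as $n+1$.
\item The mean of $\theta$ is $f_k$ given grade $k$, and $g_k$ given any higher grade.
\item The testing fee is $t_k+rx_k$. The disclosure fee is $-r$ for a grade and $0$ for ``fail.''
\end{itemize}
The floor of grade $k\le n$ is thus $f_k$.

Fix an equilibrium of a ladder. Let $\sigma_k$ be the probability that item $k$ is bought, let $U$ be the agent's payoff, and let $p=\max\{P(N),P(\text{fail})\}$.

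\begin{lemma}\label{l:ratchet}
Suppose that $|x_{k+1}-x_k|\le\omega$ and $|t_{k+1}-t_k|\le\omega$ for all $k$. If the lowest item bought with positive probability is $j<n$, then
\[
U\le(1-x_j)p+x_j\max\{f_j,p-r\}-t_j+2\omega/\delta .
\]
\end{lemma}

On a fine ladder, then, the agent does little better than if his grades were priced at the floor. The next lemma says that if a long block of items would be a bargain with its grades priced at $g$, then the items below the block are rarely bought.

\begin{lemma}\label{l:growth}
Let $\kappa\in(0,1)$ and $\delta\le\kappa/4$. Suppose that items $a,\dots,b-1$ have common parameters $(x,f,g,t)$, that $b-a\ge4/(\delta\kappa)$, and that
\[
f+r>p\qquad\text{and}\qquad(1-x)p+xg-t\ge U+\kappa .
\]
Then $\sum_{j<a}\sigma_jx_j\le(1-\delta)^{1-a}(1-\kappa/2)^{b-a}$.
\end{lemma}

\section{Robustly Optimal Menus}\label{s:main}

We now state the main result.

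\begin{proposition}\label{p:main}
For every distribution $F$ of the asset's value:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $R^*=\mu$. For every $\epsilon>0$, some ladder yields revenue at least $\mu-\epsilon$ in every equilibrium.
\item $R^+=\mu-w$. This value is approached by ladders with nonnegative testing fees and no disclosure fees.
\item $R^+>\CE$.
\item $R^+=\mu$ if and only if $2\ell(q)\le h(1-q)$ for all $q\in(0,1)$. This holds whenever $F$ has a nonincreasing density on $[0,1]$.
\end{enumerate}
\end{proposition}

AHLS show that if a single test with a two-part tariff extracts nearly the full surplus in one equilibrium, it earns nearly nothing in another. They also show that the best such scheme must charge for disclosure. Parts (a) and (b) show that neither conclusion extends to menus. The rebate in (a) acts as a refundable deposit, and amounts to a commitment to publish passing grades. The ladders we construct use condition (iii) only to bound prices below by floors, so their guarantees also hold under any refinement.

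The construction assigns a block of items to each candidate non-disclosure price $c$ on a fine grid. The block passes the asset slightly more often than $\lambda(c)$. Its grades cannot be silenced when $p<c$, either because their floor is $c$ or because of the rebate. Lemma~\ref{l:ratchet} essentially determines the agent's payoff as a function $u(p)$, and we set the fee of block $c$ slightly above $\mu-u(c)$. If $p$ were just below $c$, Lemma~\ref{l:growth} would put almost all purchases in block $c$ or higher on the ladder. Revenue and the agent's payoff would then sum to more than $\mu$, which is impossible. So $p$ must be close to $0$.

For binary priors, $R^+=\mu$ if and only if $\mu\le1/2$. For $1/2\le\mu\le3/4$ we have $R^+=2\sqrt{2(1-\mu)}-3(1-\mu)$. For all binary priors $R^+\ge2\sqrt{1-\mu}-2(1-\mu)$, so the ratio $R^+/\CE$ is unbounded as $\mu\to1$. The table compares the guarantees.

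\begin{center}
\begin{tabular}{lcccc}
\toprule
Prior & AHLS & $\CE$ & $R^+$ & $R^*$\\
\midrule
Uniform & $\le0.25$ & $0.25$ & $0.5$ & $0.5$\\
Binary, $\mu=0.5$ & $0.316$ & $0.347$ & $0.5$ & $0.5$\\
Binary, $\mu=0.75$ & $0.238$ & $0.347$ & $0.664$ & $0.75$\\
Binary, $\mu=0.99$ & $0.010$ & $0.046$ & $\ge0.18$ & $0.99$\\
\bottomrule
\end{tabular}
\end{center}

\section{Extensions}\label{s:ext}

\subsection{General Mechanisms}

The intermediary might sell tests sequentially, make random private offers, or issue several pieces of evidence. Any finite scheme of this kind is a mechanism in the sense of Section~\ref{s:prelim}. Lemma~\ref{l:rent} and Proposition~\ref{p:main} therefore show that none of these instruments improves on a menu.

\begin{proposition}\label{p:general}
The supremum of the guarantee is $\mu$ over all mechanisms, and $\mu-w$ over all mechanisms that allow free withholding.
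\end{proposition}

\subsection{Transparent Scores}

Call a mechanism \emph{transparent} if every message other than $N$ has the same posterior mean under all plans that send it. This is the case for a menu whose certificates name the item that was bought.

\begin{proposition}\label{p:transparent}
The guarantee of a transparent mechanism is at most $\CE$.
\end{proposition}

This is the counterpart in our framework of the known cumulative-entropy bounds, and its logic is that of \citet{GL}. We include it because it identifies the source of the gain in Proposition~\ref{p:main}. Neither menus nor rebates take the intermediary past $\CE$ unless the meaning of a score depends on what the agent is believed to have bought.

\section{Conclusion}

Adversarial equilibrium selection does not by itself protect a seller from an information intermediary. His protection comes from transparent certificates and, for some priors, from the freedom to withhold them at no cost. With transparency he can keep at least $\mu-\CE$, with free withholding alone he can keep $w$, and with neither he can be held arbitrarily close to zero.

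Two questions remain open. Our ladders are long, and we have not determined how many items a given approximation requires. Also, the rebate in Proposition~\ref{p:main}(a) is not paid on the score ``fail.'' If disclosure fees may be negative but must be the same for all scores of a test, our results place the maximal guarantee between $\mu-w$ and $\mu$, which determines it only when $w=0$.

\appendix
\section{Appendix}

\subsection{Proofs for Section~\ref{s:prelim}}

\subsubsection{Auxiliary Games and Existence}

Fix a mechanism, a number $c\in[0,\mu]$, and a set of \emph{active} messages that includes $N$. In the \emph{auxiliary game at $c$}, the agent may use only plans that send active messages, and the message $N$ is paid $\max\{c,P(N)\}$. The prices $P$ of active messages must satisfy (ii) and (iii), with the limits in (iii) taken from the original mechanism.

This game has an equilibrium. Map each pair $(\sigma,P)$ to the pairs $(\sigma',P')$ such that $\sigma'$ is a mixture of best responses to $P$, and $P'(m)$ is the Bayes price if $\sigma$ sends $m$ with positive probability and any price allowed by (iii) otherwise. This correspondence has a closed graph and nonempty convex values in a compact convex set, so Kakutani's theorem applies. Taking $c=0$ and all messages active shows that every mechanism has an equilibrium.

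For each $c$, fix an equilibrium of the auxiliary game, and write the agent's payoff in it as $c+W_c$. Since he can opt out, $W_c\ge0$. Say that $c$ is \emph{settled} if $P(N)\ge c$. In particular, $0$ is settled.

Suppose that $c$ is not settled. Let $D$ be the event that a message other than $N$ is sent, and let $x$ be its probability. By (ii), $E[(\theta-c)\mathbf 1_{D^c}]\le0$. Hence $H(x)-xc\ge E[(\theta-c)\mathbf 1_D]\ge\mu-c$, and \eqref{e:id} gives
\begin{equation}\label{e:x}
x\ge\lambda(c).
\end{equation}

\subsubsection{Proof of Lemma~\ref{l:rent}}

At $c$, let the active messages be $N$ and those with floor strictly above $c$. If $c$ is settled, the auxiliary equilibrium extends to an equilibrium of the mechanism. Indeed, price each inactive message at its floor, which is at most $c\le P(N)$. Any plan is then weakly improved by withholding its inactive messages.

Suppose that $c$ is not settled, and that $c'<c$ satisfies $\Delta(c,c')>0$. Let $t$ be the expected payment in the auxiliary equilibrium at $c$. By (ii),
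\[
W_c=E[(\theta-c)\mathbf 1_D]-t\le H(x)-xc-t .
\]
The same strategy is available at $c'$. There each of its non-null messages is paid more than $c$, and $N$ is paid at least $c'$. Thus
\[
W_{c'}\ge x(c-c')-t\ge W_c+\psi(x),\qquad\text{where }\psi(y)=y(2c-c')-H(y).
\]
The function $\psi$ is convex, $\psi(0)=0$, and $\psi(\lambda(c))=\Delta(c,c')>0$ by \eqref{e:id}. So \eqref{e:x} implies $\psi(x)\ge\Delta(c,c')$, and
\begin{equation}\label{e:step}
W_{c'}\ge W_c+\Delta(c,c').
\end{equation}

Now take a chain in \eqref{e:w}. We may assume that all its steps have positive value. Indeed, if $\Delta(c_i,c_{i+1})\le0$, deleting $c_i$ removes that step and lengthens the preceding one, if there is one, which does not lower the sum. Let $c_j$ be the first settled point of the chain. By \eqref{e:step}, the mechanism has an equilibrium with
\[
U\ \ge\ c_j+\sum_{i<j}\Delta(c_i,c_{i+1})\ \ge\ \sum_{i=1}^J\Delta(c_i,c_{i+1}),
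\]
where the second inequality uses $\Delta(c_i,c_{i+1})\le c_i-c_{i+1}$. Revenue is $\mu-U$, so taking the supremum over chains proves the lemma.\qed

\subsubsection{Proof of Lemma~\ref{l:ratchet}}

The holder of grade $k$ obtains $r+z_k$, where $z_k=\max\{P(k),P(N)-r\}\in[0,1]$. Define
\begin{equation}\label{e:v}
v_{n+1}=z_{n+1},\qquad v_k=\delta z_k+(1-\delta)v_{k+1}.
\end{equation}
Then $v_k\in[0,1]$ is the mean of $z$ given a pass under item $k$. The agent's optimality gives
\begin{equation}\label{e:opt}
(1-x_k)p+x_kv_k-t_k\le U,\quad\text{with equality if }\sigma_k>0 .
\end{equation}

On the path of play only item $j$ generates grade $j$. If this grade is disclosed with positive probability, then $P(j)=f_j$. If not, withholding it is optimal, so $z_j=P(N)-r$. In both cases $z_j\le\max\{f_j,p-r\}$.

Applying \eqref{e:opt} to items $j$ and $j+1$ gives $x_j(v_{j+1}-v_j)\le2\omega$. By \eqref{e:v}, $v_j-z_j=\frac{1-\delta}{\delta}(v_{j+1}-v_j)$. Hence $x_jv_j\le x_jz_j+2\omega/\delta$. Substituting this in \eqref{e:opt} for item $j$ proves the lemma.\qed

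\subsubsection{Proof of Lemma~\ref{l:growth}}

Let $A_k=\sum_{j<k}\sigma_jx_j(1-\delta)^{k-j}$. Then $A_k\le1$ and $A_{k+1}=(1-\delta)(A_k+\sigma_kx_k)$. We may assume $A_a>0$, since otherwise there is nothing to prove.

Let $a\le k<b$. Since $P(k)+r\ge f+r>P(N)$, grade $k$ is always disclosed. It comes from item $k$ with probability $\delta\sigma_kx$ and mean $f$. It comes from lower items with probability $\delta A_k>0$ and mean at least $g$. By Bayes' rule,
\begin{equation}\label{e:bayes}
P(k)-f\ \ge\ (g-f)\frac{A_k}{A_k+\sigma_kx}\ =\ (1-\delta)(g-f)\frac{A_k}{A_{k+1}} .
\end{equation}

By \eqref{e:opt} and the hypothesis, $v_k\le g-\kappa$ for these $k$. Summing \eqref{e:v} gives
\[
\sum_{k=a}^{b-1}P(k)\le\sum_{k=a}^{b-1}z_k=\sum_{k=a}^{b-1}v_k+\frac{1-\delta}{\delta}(v_a-v_b)\le(b-a)\Bigl(g-\frac{3\kappa}4\Bigr).
\]
By \eqref{e:bayes} and $0<g-f\le1$, the average of $A_k/A_{k+1}$ over the block is therefore at most
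\[
\frac{g-f-3\kappa/4}{(1-\delta)(g-f)}\le\frac{1-3\kappa/4}{1-\kappa/4}\le1-\frac\kappa2 .
\]
The inequality of arithmetic and geometric means yields $A_a\le A_a/A_b\le(1-\kappa/2)^{b-a}$. Finally, $A_a\ge(1-\delta)^{a-1}\sum_{j<a}\sigma_jx_j$.\qed

\subsection{Proofs for Section~\ref{s:main}}

\subsubsection{Proof of Proposition~\ref{p:main}(a) and (b)}

We know that $R^*\le\mu$, and Lemma~\ref{l:rent} gives $R^+\le\mu-w$. Fix $\epsilon\in(0,\mu)$. We construct a ladder with guarantee at least $\mu-3\epsilon$ for part (a), and one with $r=0$ and guarantee at least $\mu-w-3\epsilon$ for part (b).

\paragraph{Step 1: Pass rates.}
Set $\lambda(c)=0$ for $c>\mu$, and let $x(c)=\epsilon+(1-\epsilon)\lambda(c)$. This function is continuous and nonincreasing, and $\lambda(c)<x(c)<1$. By \eqref{e:id}, the function $H(x(c))-x(c)c-(\mu-c)$ has a positive minimum on $[\epsilon,\mu]$. Call the minimum $5\kappa$. Evaluating at $c=\mu$ gives $5\kappa\le H(\epsilon)-\epsilon\mu\le\epsilon(1-\mu)$. So $\kappa\le\epsilon/5$ and $\bmu:=\mu+\kappa<1$. Let $I=[\epsilon,\bmu]$. Then
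\begin{equation}\label{e:slack}
H(x(c))-x(c)c\ge\bmu-c+4\kappa\qquad\text{for all }c\in I .
\end{equation}
For $c\le\mu$ this is the definition of $\kappa$. For $c>\mu$ the left side is at least $5\kappa-\epsilon(c-\mu)$, which is at least the right side.

\paragraph{Step 2: Floors and fees.}
We define functions $f$ and $u$ on $I$.
\begin{itemize}
\item For part (a), let $r=2$. Let $f=\epsilon$ on $[\epsilon,\mu]$, and let $f$ rise linearly from $\epsilon$ to $\bmu$ on $[\mu,\bmu]$. Let $u(p)=p+\epsilon(\bmu-p)$.
\item For part (b), let $r=0$ and $f(c)=c$. Let
\[
u(p)=p+\sup\sum_{i=1}^J\bigl[x(c_i)(c_i-c_{i+1})-(\bmu-c_i)\bigr],
\]
where the supremum is over $J\ge0$ and $\bmu\ge c_1>\dots>c_{J+1}=p$.
\end{itemize}
In both cases $p\le u(p)\le\bmu$ and $f(c)\le c$. Let $t(c)=\bmu-u(c)\in[0,1)$. Note that $x(\bmu)=\epsilon$, $f(\bmu)=\bmu$, and $t(\bmu)=0$. For $p\in[0,1]$ define
\[
\beta(c,p)=(1-x(c))p+x(c)f(c)-t(c),\qquad B(p)=\sup_{c\in I}\beta(c,p).
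\]

We claim that $B=u$ on $I$. For part (a), $\beta(\bmu,p)=u(p)$. If $c\ge\mu$, then $x(c)=\epsilon$ and so $\beta(c,p)\le u(p)$. If $c<\mu$, then $f(c)\le p$ and so $\beta(c,p)\le p\le u(p)$. For part (b),
\[
\beta(c,p)-p=[u(c)-c]+x(c)(c-p)-(\bmu-c).
\]
For $c>p$ this is the supremum of the sums defining $u(p)$ over chains whose last step starts at $c$. For $c\le p$ it is at most $0$, and for $c=\bmu$ it is at least $0$. This proves the claim.

The function $B$ is a supremum of affine functions with slopes in $[0,1]$, so it is nondecreasing and $1$-Lipschitz. The same is therefore true of $u$, and $t$ is continuous and nonincreasing. Moreover,
\begin{equation}\label{e:u}
u(\epsilon)\le2\epsilon\ \text{ in part (a)},\qquad u(\epsilon)\le w+2\epsilon\ \text{ in part (b)}.
\end{equation}
The first bound is immediate. For the second, a step that starts above $\mu$ contributes at most $\epsilon(c_i-c_{i+1})$, and any other step contributes at most $\Delta(c_i,c_{i+1})+\epsilon(c_i-c_{i+1})$. The $\Delta$ terms sum to at most $w$, because moving the endpoint from $\epsilon$ to $0$ does not lower their sum. The other terms sum to at most $\epsilon$.

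\paragraph{Step 3: Tests.}
Choose $\delta>0$ so small that
\[
\sqrt\delta\le\kappa,\qquad(1+\sqrt\delta)x(\epsilon)\le1,\qquad\ell(\sqrt\delta)\le\epsilon,\qquad h(\sqrt\delta)\ge\bmu .
\]
In particular $\delta\le\kappa/4$. Let $g(c)=h\bigl((1+\sqrt\delta)x(c)\bigr)$, which is nondecreasing in $c$. Since $xg=H((1+\sqrt\delta)x)/(1+\sqrt\delta)\ge H(x)-\kappa$, inequality \eqref{e:slack} gives
\begin{equation}\label{e:g}
x(c)\bigl(g(c)-c\bigr)\ge\bmu-c+3\kappa .
\end{equation}
In particular $g(c)>c\ge f(c)$.

A ladder item with parameters $(x,f,g)=(x(c),f(c),g(c))$ is feasible. With probability $\sqrt\delta$, independently of $\theta$, the test awards its lowest grade on an event of probability $\sqrt\delta\,x$ and mean $f$. Such an event is obtained by randomizing between the bottom and the top $\sqrt\delta\,x$ of the distribution, whose means are at most $\epsilon$ and at least $\bmu$. With probability $1-\sqrt\delta$, the test awards a higher grade to the top $(1+\sqrt\delta)x$ of the distribution, drawing that grade independently of $\theta$. All other outcomes fail. The lowest grade then has probability $\delta x$ and mean $f$. The higher grades have total probability $(1-\delta)x$, and each has mean $g$.

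\paragraph{Step 4: The ladder.}
Let $\omega=\delta\kappa/24$. Choose a grid $\bmu=\gamma_0>\dots>\gamma_K=\epsilon$ such that each of $c$, $x(c)$, $f(c)$, and $t(c)$ varies by at most $\omega$ on every cell. The ladder consists of blocks $0,\dots,K$, in this order. Block $i$ has $n_i$ items, all with parameters $(x,f,g,t)$ evaluated at $\gamma_i$. Choose $n_0,n_1,\dots$ successively so that
\begin{equation}\label{e:n}
n_i\ge\frac4{\delta\kappa},\qquad(1-\delta)^{n_i}\le\frac\kappa8,\qquad\Bigl(1-\frac\kappa2\Bigr)^{n_i}\le\frac{\epsilon\kappa}4(1-\delta)^{n_0+\dots+n_{i-1}} .
\end{equation}
Along the ladder $g_k$ is nonincreasing, $t_k$ is nondecreasing, and $x_k\ge\epsilon$.

Fix any equilibrium. When $r=2$, every grade is disclosed. So in both parts revenue is
\[
\rho=\sum_k\sigma_kt_k=\mu-U,
\]
and in particular $U\le\mu$.

\paragraph{Step 5: The agent always buys.}
Consider the first item of block $i$. Given a pass, its grade is one of the $n_i$ grades indexed by that block with probability $1-(1-\delta)^{n_i}$. These grades have floor $f(\gamma_i)$. By \eqref{e:opt} and \eqref{e:n},
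\[
U\ge\beta(\gamma_i,p)-x(\gamma_i)\kappa/8 .
\]
On each cell $\beta(\cdot,p)$ varies by at most $3\omega\le\kappa/8$, so
\begin{equation}\label{e:low}
U\ge B(p)-\kappa/4 .
\end{equation}
For $i=0$ the first inequality gives $U>(1-\epsilon)p+\epsilon\mu$. Since $U\le\mu$, it follows that $p<\mu$ and $U>p\ge P(N)$. Buying nothing is strictly suboptimal, and $\sum_k\sigma_k=1$.

\paragraph{Step 6: An upper bound on the agent's payoff.}
If only the last item is bought, then $\rho=t(\epsilon)\ge\mu-u(\epsilon)$, and \eqref{e:u} completes the proof. Otherwise Lemma~\ref{l:ratchet} applies. If $f_j\ge p-r$, its bound is at most $B(p)+2\omega/\delta$. If $f_j<p-r$, its bound is at most $p+2\omega/\delta$, and $p\le\beta(\bmu,p)\le B(p)$. In both cases
\begin{equation}\label{e:up}
U\le B(p)+\kappa .
\end{equation}

\paragraph{Step 7: The price $p$ is below $\epsilon$.}
Suppose that $p\ge\epsilon$, so that $B(p)=u(p)$. Let $c=\gamma_i$ be the smallest grid point strictly above $p$. Then $c-p\le\omega\le\kappa/4$.

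We check that Lemma~\ref{l:growth} applies to block $i$. In both parts $f(c)+r>p$. By \eqref{e:g}, \eqref{e:up}, and $u(c)\ge u(p)$,
\begin{align*}
(1-x(c))p+x(c)g(c)-t(c)&\ge c-\omega+x(c)\bigl(g(c)-c\bigr)-t(c)\\
&\ge u(c)+3\kappa-\omega\ \ge\ U+\kappa .
\end{align*}
By the lemma, \eqref{e:n}, and $x_j\ge\epsilon$, the items before block $i$ are bought with total probability at most $\kappa/4$. Every other item has $t_k\ge t(c)$. Using $u(c)\le u(p)+\kappa/4$ and \eqref{e:low}, we get
\[
\rho\ \ge\ t(c)-\frac\kappa4\ =\ \mu+\frac{3\kappa}4-u(c)\ \ge\ \mu+\frac\kappa2-u(p)\ \ge\ \mu-U+\frac\kappa4 .
\]
This contradicts $\rho=\mu-U$.

Thus $p<\epsilon$, and \eqref{e:up} gives $U\le B(\epsilon)+\kappa=u(\epsilon)+\kappa$. By \eqref{e:u}, revenue is at least $\mu-3\epsilon$ in part (a) and at least $\mu-w-3\epsilon$ in part (b).\qed

\subsubsection{Proof of Proposition~\ref{p:main}(c)}

The set of $q\in(0,1)$ with $\ell(q)>c$ has measure $\lambda(c)$. By Fubini's theorem,
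\begin{equation}\label{e:ce}
\int_0^\mu\lambda(c)\,dc=\int_0^1\ell(q)\,dq=-\int_0^1F^{-1}(y)\ln y\,dy=\int_0^1(1-F+F\ln F)\,d\theta=\mu-\CE .
\end{equation}
It remains to show that $w<\int_0^\mu\lambda$. Since $\lambda$ is decreasing, $\lambda(c_i)(c_i-c_{i+1})\le\int_{c_{i+1}}^{c_i}\lambda$. If some step of a chain starts at or below $\mu/2$, the chain's value is therefore at most $\int_0^\mu\lambda-\mu/2$. Otherwise it is at most $\int_0^\mu\min\{\lambda(c),\lambda(\mu/2)\}\,dc$. Both bounds are independent of the chain, and both are strictly below $\int_0^\mu\lambda$ because $\lambda$ is strictly decreasing.\qed

\subsubsection{Proof of Proposition~\ref{p:main}(d)}

Since $\Delta(c,c')\le\Delta(c,0)$ and $\Delta(\mu,0)=0$, we have $w=0$ if and only if $\Delta(c,0)\le0$ for all $c\in(0,\mu)$. Put $q=1-\lambda(c)$. Then $c=\ell(q)$ and $\mu-c=(1-q)(h(1-q)-\ell(q))$, so
\[
\Delta(c,0)=(1-q)\bigl(2\ell(q)-h(1-q)\bigr).
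\]
This covers every $q\in(0,1)$ with $\ell(q)>0$, and the stated condition is automatic when $\ell(q)=0$.

If $F$ has a nonincreasing density, then $F^{-1}$ is convex and starts at $0$. Hence $2\ell(q)\le F^{-1}(q)\le h(1-q)$.\qed

\subsubsection{Binary Priors}

For a binary prior, $\lambda(c)=(\mu-c)/(1-c)$ and $\Delta(c,c')=\lambda(c)(2c-1-c')$. A step has positive value exactly when $c<\mu$ and $1-c'>2(1-c)$. So $w=0$ if and only if $\mu\le1/2$.

If $1/2\le\mu\le3/4$, a chain has at most one positive step. Maximizing $\Delta(c,0)$ gives $1-c=\sqrt{(1-\mu)/2}$ and $w=\bigl(1-\sqrt{2(1-\mu)}\bigr)^2$.

For any prior, the steps of a chain before the last one contribute at most $\mu-c_J$, so $w\le\sup_c c\lambda(c)$. For a binary prior this supremum is $(1-\sqrt{1-\mu})^2$, while $\CE=-(1-\mu)\ln(1-\mu)$. These facts give the formulas in Section~\ref{s:main}.

\subsection{Proofs for Section~\ref{s:ext}}

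Proposition~\ref{p:general} follows from Lemma~\ref{l:rent}, Proposition~\ref{p:main}(a) and (b), and the fact that $U\ge0$ in every equilibrium of every mechanism.

\subsubsection{Proof of Proposition~\ref{p:transparent}}

Use the auxiliary games with all messages active. A settled point gives an equilibrium of the mechanism. By transparency and (iii), non-null messages have the same prices in all the auxiliary games.

If $c$ is not settled and $c'<c$, the strategy used at $c$ loses at most $(1-x)(c-c')$ when it is played at $c'$. By \eqref{e:x},
\[
W_{c'}\ge W_c+\lambda(c)(c-c').
\]
Take any chain and its first settled point. As in the proof of Lemma~\ref{l:rent}, there is an equilibrium with $U\ge\sum_i\lambda(c_i)(c_i-c_{i+1})$. For fine chains starting at $\mu$, these sums approach $\int_0^\mu\lambda$, which equals $\mu-\CE$ by \eqref{e:ce}. The guarantee is therefore at most $\CE$.\qed

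\end{document}
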